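\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\wot}{\textsc{wot}}
\newcommand{\ol}{\overline}
\newcommand{\bbC}{\mathbb{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\LG}{\mathfrak{L}_G}
\newcommand{\RG}{\mathfrak{R}_G}
\newcommand{\paths}{\mathbb{F}^+(G)}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Ideals via Orthogonal Projection]{Ideals of Free Semigroupoid
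Algebras via Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jury and Kribs that the
$\wot$-closed right ideals of a free semigroupoid algebra form a lattice
isomorphic to the invariant subspace lattice of its commutant. Both halves
of the theorem come from one estimate: the orthogonal projection of a
polynomial onto an invariant subspace is a bounded multiplier. No Wold
decomposition, Beurling theorem or factorization of linear functionals is
needed. The proof allows graphs with sinks and gives a Kaplansky-type
density theorem for right ideals. The distance formula and the
Carath\'eodory theorem then follow from a short lifting argument.
\end{abstract}
\maketitle

Let $\LG$ be the free semigroupoid algebra of a countable directed graph
$G$, as defined by Kribs and Power \cite{KP}. The main theorem of Jury and
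Kribs \cite[Theorem~5.2]{JK} says that, when $G$ has no sinks, passing to
the closed range is a lattice isomorphism from the $\wot$-closed right
ideals of $\LG$ onto the invariant subspaces of the commutant $\RG$.
Davidson and Pitts \cite{DP1} had proved this for the single vertex algebras
$\fL_n$, and Muhly and Solel \cite{MS2} for finite graphs satisfying an
entrance condition. The proof in \cite{JK} follows the plan of \cite{DP1}.
It applies a Beurling theorem twice, and then separates ideals by the
Hahn--Banach theorem, using the fact that every weak-$*$ continuous
functional on $\LG$ is a vector functional. That fact, property
$\mathbb{A}_1$, rests in turn on a Wold decomposition.

In this paper all of these tools are replaced by one observation. Project a
polynomial of degree less than $m$ onto an invariant subspace. The right
translates of the resulting vector fall into $m$ orthogonal families, so
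the vector is a bounded multiplier. Projecting the basis vectors onto a
given invariant subspace shows that it is the range of an ideal. Projecting
the vacuum vectors onto the graph of an operator converts approximation at
a single vector into bounded strong approximation, and this shows that an
ideal is determined by its range. The argument is explicit and works for
every countable graph.

The first section fixes notation and, to keep the paper self-contained,
reproves that $\RG'=\LG$. The second contains the projection lemma, and the
third the lattice isomorphism theorem. These three sections form the whole
proof. In the last two sections we recover the distance formula and the
Carath\'eodory theorem of \cite{JK}. Earlier ideas that we use are credited
in the remarks closing Sections~\ref{S:proj}--\ref{S:dist}.

\section{Free Semigroupoid Algebras}\label{S:prelim}

Throughout, $G$ is a countable directed graph, possibly with sinks, and its
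vertices are labelled by positive integers. Let $\paths$ be the set of
finite paths, with the vertices counted as paths of length zero. A path $w$
has length $|w|$, initial vertex $s(w)$ and final vertex $r(w)$, and the
product $wv$ is defined when $s(w)=r(v)$. On the space
$\H_G=\ell^2(\paths)$, with basis $\{\xi_w\}$, define partial isometries by
\[
 L_w\xi_v=\xi_{wv}=R_v\xi_w .
\]
Any term indexed by an undefined product is read as zero. The $\wot$-closed
algebras generated by the $L_w$ and by the $R_v$ are denoted $\LG$ and
$\RG$. They commute with each other. For a vertex $k$ put $P_k=L_k$ and
$Q_k=R_k$. Each of the families $\{P_k\}$ and $\{Q_k\}$ consists of
pairwise orthogonal projections with sum $I$.

Directly from the definition, $R_uR_v=R_{vu}$ and $R_v\xi_{r(v)}=\xi_v$,
and for $|u|\le|v|$ we have
\begin{equation}\label{E:cancel}
 R_u^*R_v=\begin{cases} R_t & \text{if $v=tu$ for a path $t$,}\\
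                        0   & \text{if there is no such $t$.}\end{cases}
\end{equation}
We use the same symbol $R_v$ for its diagonal action on a direct sum
$\H_G^{(n)}$ of $n$ copies of $\H_G$. The vector
$\xi_\phi=\sum_k k^{-1}\xi_k$, summed over the vertices, is cyclic for both
algebras, because $L_v\xi_\phi$ and $R_v\xi_\phi$ are non-zero multiples of
$\xi_v$.

The following fact and its standard proof come from
\cite[Section~4]{KP}.

\begin{prop}\label{P:comm}
An operator $A$ on $\H_G$ that commutes with every $R_v$ belongs to $\LG$.
\end{prop}

\begin{proof}
Since $A$ commutes with $Q_k$, we can write
$A\xi_k=\sum_{s(w)=k}a_w\xi_w$. Then $A\xi_v=\sum_w a_w\xi_{wv}$ for every
$v$. For $|z|=1$ let $U_z\xi_w=z^{|w|}\xi_w$, and let $A_j$ be the $j$th
Fourier coefficient of the strongly continuous function
$z\mapsto U_zAU_z^*$. Evaluating on basis vectors gives $A_j=0$ for $j<0$,
and
\[
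 A_jP_k=\sum_{|w|=j,\ s(w)=k}a_wL_w \qquad (j\ge0).
\]
This series converges in norm, as its coefficients are square summable and
the $L_w$ in it have orthogonal ranges. Hence $A_j=\sum_kA_jP_k\in\LG$. By
Fej\'er's theorem, $A$ is a strong limit of linear combinations of the
$A_j$.
\end{proof}

\section{Projection Lemma}\label{S:proj}

Say that a vector of $\H_G^{(n)}$ has \emph{degree less than $m$} if each
of its coordinates is supported on paths of length less than $m$. We shall
need the next lemma only for $n=1,2$.

\begin{lem}\label{L:proj}
Let $\N\subseteq\H_G^{(n)}$ be a closed subspace invariant under every
$R_v$. For each vertex $k$, let $x_k\in\H_G^{(n)}$ be a unit vector of
degree less than $m$, and let $\eta_k$ be its orthogonal projection onto
$\N$. Then
\[
 T\xi_v=R_v\eta_{r(v)} \qquad (v\in\paths)
\]
defines an operator $T:\H_G\to\N$ with $\|T\|\le\sqrt m$, and the $n$
coordinates of $T$ belong to $\LG$.
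\end{lem}

\begin{proof}
Split $\paths$ into $m$ classes according to length modulo $m$. Let $u\ne v$
lie in the same class, with $|u|\le|v|$. By \eqref{E:cancel}, $T\xi_u$ and
$T\xi_v$ are orthogonal unless $v=tu$. In that case $|t|\ge m$, and
\[
 (T\xi_v,T\xi_u)=(R_t\eta_{r(v)},\eta_{r(u)})=(R_t\eta_{r(v)},x_{r(u)})=0 .
\]
The second equality holds because $R_t\eta_{r(v)}$ lies in $\N$, and the
third because it is supported on paths of length at least $m$.

So the vectors $T\xi_v$ from one class are pairwise orthogonal, and they
have norm at most one. Thus $T$ is a contraction on the span of each class,
and $\|T\|\le\sqrt m$ by the Cauchy--Schwarz inequality. Finally,
\[
 TR_u\xi_v=R_{vu}\eta_{r(v)}=R_uT\xi_v ,
\]
so Proposition~\ref{P:comm} applies to each coordinate of $T$.
\end{proof}

\begin{rem}
For $m=1$ this is the classical device of projecting the constant function
$1$ onto an invariant subspace, familiar from the Helson--Lowdenslager
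proof of Beurling's theorem (see \cite{Hof}). For $H^2$ the general case is
an easy consequence of Beurling's theorem. What matters here is that the
lemma has a direct proof and can be used in place of that theorem.
\end{rem}

\section{Ideals and Invariant Subspaces}\label{S:ideals}

\begin{defn}
Write $\Id_r(\LG)$ for the lattice of $\wot$-closed right ideals of $\LG$,
and $\Id(\LG)$ for the lattice of $\wot$-closed two-sided ideals. For any
right ideal $\J$, closed or not, and any $\M\in\Lat(\RG)$, put
\[
 \mu(\J)=\ol{\J\xi_\phi},\qquad
 \iota(\M)=\{A\in\LG: A\xi_\phi\in\M\}.
\]
\end{defn}

Since $\xi_\phi$ is cyclic for $\LG$ and for $\RG$, respectively,
\begin{equation}\label{E:range}
 \mu(\J)=\ol{\spn}\,\J\H_G,\qquad
 \iota(\M)=\{A\in\LG: A\H_G\subseteq\M\}.
\end{equation}
It follows that $\mu(\J)\in\Lat(\RG)$ and $\iota(\M)\in\Id_r(\LG)$, and
that
\[
 \J\subseteq\iota\mu(\J),\qquad \mu\iota(\M)\subseteq\M .
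\]
The content of the theorem is that these inclusions are equalities when
$\J$ is $\wot$-closed.

\begin{thm}\label{T:main}
For every countable directed graph $G$, the map $\mu$ is a complete lattice
isomorphism of $\Id_r(\LG)$ onto $\Lat(\RG)$, with inverse $\iota$. It
restricts to a complete lattice isomorphism of $\Id(\LG)$ onto
$\Lat(\LG)\cap\Lat(\RG)$.
\end{thm}

We first prove an approximation result for arbitrary right ideals.

\begin{lem}\label{L:approx}
Let $\J$ be a right ideal of $\LG$, and let $A\in\LG$ satisfy
$A\xi_\phi\in\ol{\J\xi_\phi}$. Then $A$ is the strong limit of a sequence
$A_j\in\J$ with $\|A_j\|\le\|A\|+1/j$.
\end{lem}

\begin{proof}
Choose $J_j\in\J$ with $\|(A-J_j)\xi_\phi\|\le j^{-2}$, and put
$D_j=j(A-J_j)$. For each vertex $k$,
\[
 \|D_j\xi_k\|=k\,\|Q_kD_j\xi_\phi\|\le k/j .
\]
The graph $\N_j=\{y\oplus D_jy: y\in\H_G\}$ is closed and invariant under
every $R_v$. Apply Lemma~\ref{L:proj} to it, with $x_k=\xi_k\oplus0$ and
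$m=1$. We obtain a contraction with range in $\N_j$, which therefore has
the form
\[
 T_j=\begin{bmatrix}C_j\\ D_jC_j\end{bmatrix},\qquad C_j\in\LG .
\]
In particular, $\|C_j\|\le1$ and $\|D_jC_j\|\le1$.

The projection $\eta_k$ of $x_k$ is at least as close to $x_k$ as the point
$\xi_k\oplus D_j\xi_k$ of $\N_j$. So for a path $v$ with $r(v)=k$,
\[
 \|C_j\xi_v-\xi_v\|\le\|R_v(\eta_k-x_k)\|\le\|D_j\xi_k\|\le k/j .
\]
Hence the contractions $C_j$ converge strongly to $I$, and the operators
\[
 A_j=J_jC_j=AC_j-\tfrac1j D_jC_j
\]
are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $\J\in\Id_r(\LG)$, then Lemma~\ref{L:approx} gives
$\iota\mu(\J)\subseteq\J$. Thus $\iota\mu$ is the identity.

Let $\M\in\Lat(\RG)$, with orthogonal projection $P_\M$, and fix a path
$w$. Apply Lemma~\ref{L:proj} to $\M$, with $m=|w|+1$ and $x_k=\xi_w$ for
every $k$. The resulting operator $T$ belongs to $\iota(\M)$. The
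self-adjoint operator $Q_{s(w)}$ leaves $\M$ invariant and so commutes with
$P_\M$. Therefore
\[
 P_\M\xi_w=Q_{s(w)}P_\M\xi_w=T\xi_{s(w)}\in\mu\iota(\M).
\]
The vectors $P_\M\xi_w$ span a dense subspace of $\M$, so $\mu\iota$ is the
identity.

The maps $\mu$ and $\iota$ are mutually inverse and preserve inclusion, so
they preserve arbitrary meets and joins. By \eqref{E:range}, $\mu(\J)$ is
$\LG$-invariant when $\J$ is two-sided, and $\iota(\M)$ is two-sided when
$\M$ is $\LG$-invariant. This proves the second assertion.
\end{proof}

The norm bound in Lemma~\ref{L:approx} gives a density theorem of Kaplansky
type.

\begin{cor}
Let $\J$ be any right ideal of $\LG$. Every contraction in the
$\wot$-closure of $\J$ is the strong limit of a sequence of contractions in
$\J$. In particular, weak-$*$ closed right ideals are $\wot$-closed.
\end{cor}

\begin{proof}
The $\wot$-closure lies in $\iota\mu(\J)$, so we may take the sequence
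$\frac{j}{j+1}A_j$. A bounded strongly convergent sequence also converges
weak-$*$.
\end{proof}

\begin{rem}
The column $T_j$ is modelled on the Pythagorean pairs of Sarason \cite{Sar}
and on their Fock space version, due to Jury and Martin \cite{JM}. The
latter is obtained by applying the Beurling theorem to the graph of a
multiplier, whose wandering vector is the projection of the vacuum. We do
not need the column to be isometric, to map onto the graph, or to have an
outer first entry. This is why the Beurling theorem can be dropped.

The closest antecedent of Lemma~\ref{L:approx} that we know concerns
principal ideals of multipliers of complete Pick spaces. Datta and Richter
\cite[Section~3 and Appendix]{DR}, reproving a lemma of Aleman, Hartz,
McCarthy and Richter, also multiply the approximants by a factor that
controls the norm of the error. Their factor comes from the Smirnov
factorization theorem of \cite{AHMR} and von Neumann's inequality. For a
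proof of the full ideal correspondence in that setting, along the lines of
\cite{DP1}, see \cite[Theorem~2.2]{CT}.
\end{rem}

\section{Distance Formula}\label{S:dist}

Fix $1\le n\le\aleph_0$ and put $\H=\H_G^{(n)}$. For a set $\mathcal S$ of
operators on $\H_G$, let $M_n(\mathcal S)$ be the set of bounded operators
on $\H$ whose matrix entries lie in $\mathcal S$. The next result is
\cite[Theorem~6.1]{JK}, now with sinks allowed.

\begin{thm}\label{T:dist}
Let $\J\in\Id_r(\LG)$ and $\M=\mu(\J)$. For every $A\in M_n(\LG)$,
\[
 \dist(A,M_n(\J))=\|(P_\M^\perp\otimes I_n)A\|,
\]
and the distance is attained.
\end{thm}

The proof combines Theorem~\ref{T:main} with the following lifting lemma.
Given $\M\in\Lat(\RG)$, write $P=P_\M\otimes I_n$. Then $P$ commutes with
each $Q_k$, and $P^\perp R_v=P^\perp R_vP^\perp$ for every path $v$.

\begin{lem}\label{L:lift}
Let $X$ be a contraction on $\H$ with $XR_v=P^\perp R_vX$ for all
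$v\in\paths$. Then $X=P^\perp B$ for some contraction $B\in M_n(\LG)$.
\end{lem}

\begin{proof}
Summing the hypothesis over the vertices gives $X=P^\perp X$, and then
$XQ_k=Q_kX$. Let $\Y$ be the set of contractions $Y$ on $\H$ that commute
with every $Q_k$ and satisfy $P^\perp Y=X$. This set is convex and
$\wot$-compact, and it contains $X$. We claim that for each $Y\in\Y$ there
is $Y'\in\Y$ with $Y'R_e=R_eY$ for all edges $e$.

Put
\[
 \Delta=(I-X^*X)^{1/2},\qquad \H_+=\bigoplus_eR_e\H,\qquad
 Z=\sum_eR_eYR_e^* .
\]
By \eqref{E:cancel}, $Z$ is a contraction and $ZR_e=R_eYQ_{r(e)}=R_eY$. It
commutes with each $Q_k$, since $Q_kR_e$ is either $R_e$ or $0$. For
$h\in\H_+$,
\[
 P^\perp Zh=\sum_eP^\perp R_eXR_e^*h=\sum_eXR_eR_e^*h=Xh ,
\]
and therefore $\|PZh\|^2\le\|h\|^2-\|Xh\|^2=\|\Delta h\|^2$. So there is a
contraction $K:\H\to P\H$ which vanishes on $(\Delta\H_+)^\perp$ and
satisfies $K\Delta h=PZh$ for $h\in\H_+$. Each $Q_k$ commutes with $K$,
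because it commutes with $\Delta$, $P$ and $Z$ and leaves $\H_+$ invariant.

Set $Y'=X+K\Delta$. The two summands have orthogonal ranges, so
\[
 \|Y'x\|^2\le\|Xx\|^2+\|\Delta x\|^2=\|x\|^2\qquad(x\in\H).
\]
Thus $Y'\in\Y$. Also $Y'$ agrees with $Z$ on $\H_+$, which proves the
claim.

Now let $Y_0=X$ and $Y_{j+1}=Y_j'$. The averages
$B_N=\frac1N\sum_{j<N}Y_j$ lie in $\Y$ and satisfy
\[
 B_NR_e-R_eB_N=\tfrac1N(Y_0-Y_N)R_e .
\]
Any $\wot$-cluster point $B\in\Y$ of these averages commutes with all $R_e$
and $Q_k$. By Proposition~\ref{P:comm}, it belongs to $M_n(\LG)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dist}]
Put $X=P^\perp A$. For $J\in M_n(\J)$ we have $X=P^\perp(A-J)$, so the
distance is at least $\|X\|$. On the other hand,
$XR_v=P^\perp R_vA=P^\perp R_vX$. After scaling, Lemma~\ref{L:lift} gives
$B\in M_n(\LG)$ with $P^\perp B=X$ and $\|B\|\le\|X\|$. Every entry of
$A-B$ has range in $\M$, and so belongs to $\iota(\M)=\J$.
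\end{proof}

\begin{cor}
If $\J\in\Id(\LG)$ and $\M=\mu(\J)$, then $A+\J\mapsto P_\M^\perp A$ is a
completely isometric isomorphism of $\LG/\J$ onto
$P_\M^\perp\LG P_\M^\perp$.
\end{cor}

\begin{proof}
As $\M$ is $\LG$-invariant, $P_\M^\perp A=P_\M^\perp AP_\M^\perp$. So the
map is multiplicative and onto, and Theorem~\ref{T:dist} does the rest.
\end{proof}

\begin{rem}
For $\fL_n$, the distance formula goes back to Davidson and Pitts
\cite{DP2} and to Arias and Popescu \cite{AP}. Lemma~\ref{L:lift} is a case
of commutant lifting \cite{Pop,MS1}, and we claim no novelty for it. The
passage from $Y$ to $Y'$ is the usual one-step extension (compare
\cite{Par}), written out so that no dilation theory need be quoted. The
proof of the distance formula in \cite{JK} instead combines a duality
argument of McCullough with the Wold decomposition.
\end{rem}

\section{Carath\'eodory Theorem}\label{S:cara}

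Let $\Lambda\subseteq\paths$ be a \emph{left lower set}, meaning that
$wv\in\Lambda$ implies $w\in\Lambda$. For finite $n$, the Fourier
coefficients $A_w\in M_n(\bbC)$ of $A\in M_n(\LG)$ are determined by
\[
 A(\xi_v\otimes a)=\sum_w\xi_{wv}\otimes A_wa
 \qquad(v\in\paths,\ a\in\bbC^n).
\]
We finish with the interpolation theorem \cite[Theorem~7.1]{JK}.

\begin{thm}
Let $C_w\in M_n(\bbC)$ be given for $w\in\Lambda$. There is a contraction
$A\in M_n(\LG)$ with $A_w=C_w$ for all $w\in\Lambda$ if and only if
\[
 X(\xi_v\otimes a)=\sum_{w:\ wv\in\Lambda}\xi_{wv}\otimes C_wa
\]
defines a contraction on $\H_G\otimes\bbC^n$.
\end{thm}

\begin{proof}
The subspace $\M=\ol{\spn}\{\xi_w:w\notin\Lambda\}$ is $\RG$-invariant. Let
$P=P_\M\otimes I_n$. An element $A$ of $M_n(\LG)$ has the prescribed
coefficients exactly when $P^\perp A=X$ on the vectors $\xi_v\otimes a$.
This proves necessity. Conversely, suppose that $X$ is a contraction. Both
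$XR_u$ and $P^\perp R_uX$ send $\xi_v\otimes a$ to
$\sum_{w:\,wvu\in\Lambda}\xi_{wvu}\otimes C_wa$, so Lemma~\ref{L:lift}
supplies $A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHMR} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter,
\emph{The Smirnov class for spaces with the complete Pick property},
J. London Math. Soc. \textbf{96} (2017), 228--242.

\bibitem{AP} A. Arias and G. Popescu,
\emph{Noncommutative interpolation and Poisson transforms},
Israel J. Math. \textbf{115} (2000), 205--234.

\bibitem{CT} R. Clou\^atre and E. J. Timko,
\emph{Localizable points in the support of a multiplier ideal and spectra
of constrained operators}, arXiv:1911.03525.

\bibitem{DR} A. Datta and S. Richter,
\emph{Cyclicity via weak$^*$ sequential cyclicity in radially weighted
Besov spaces}, arXiv:2605.03692.

\bibitem{DP1} K. R. Davidson and D. R. Pitts,
\emph{The algebraic structure of non-commutative analytic Toeplitz
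algebras}, Math. Ann. \textbf{311} (1998), 275--303.

\bibitem{DP2} K. R. Davidson and D. R. Pitts,
\emph{Nevanlinna--Pick interpolation for non-commutative analytic Toeplitz
algebras}, Integral Equations Operator Theory \textbf{31} (1998), 321--337.

\bibitem{Hof} K. Hoffman,
\emph{Banach Spaces of Analytic Functions}, Prentice-Hall, 1962.

\bibitem{JK} M. T. Jury and D. W. Kribs,
\emph{Ideal structure in free semigroupoid algebras from directed graphs},
J. Operator Theory \textbf{53} (2005), 273--302. Theorem numbers refer to
arXiv:math/0309397.

\bibitem{JM} M. T. Jury and R. T. W. Martin,
\emph{The Smirnov classes for the Fock space and complete Pick spaces},
arXiv:1806.05270.

\bibitem{KP} D. W. Kribs and S. C. Power,
\emph{Free semigroupoid algebras},
J. Ramanujan Math. Soc. \textbf{19} (2004); arXiv:math/0309394.

\bibitem{MS1} P. S. Muhly and B. Solel,
\emph{Tensor algebras over $C^*$-correspondences: representations,
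dilations, and $C^*$-envelopes},
J. Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem{MS2} P. S. Muhly and B. Solel,
\emph{Tensor algebras, induced representations, and the Wold
decomposition}, Canad. J. Math. \textbf{51} (1999), 850--880.

\bibitem{Par} S. Parrott,
\emph{On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting theorem},
J. Funct. Anal. \textbf{30} (1978), 311--328.

\bibitem{Pop} G. Popescu,
\emph{Isometric dilations for infinite sequences of noncommuting
operators}, Trans. Amer. Math. Soc. \textbf{316} (1989), 523--536.

\bibitem{Sar} D. Sarason,
\emph{Unbounded Toeplitz operators},
Integral Equations Operator Theory \textbf{61} (2008), 281--298.

\end{thebibliography}

\end{document}
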